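\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\area}{\operatorname{Area}}
\let\le\leqslant
\let\ge\geqslant

\title{Uniform convergence rates for loop-erased random walk\\ in the capacity and natural parametrizations}
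\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple chordal loop-erased random walk in an arbitrary finite simply connected subset of $\Z^2$ with chordal SLE$_2$. The complete paths, parametrized by capacity, are close in the supremum norm with a polynomial error and universal constants. In the same coupling the number of steps is compared with the $5/4$-dimensional Minkowski content, with an error controlled by an integral along the hyperbolic geodesic between the endpoints. As a consequence, the convergence in the natural parametrization has a polynomial rate and needs no boundary regularity. The previously known rate was logarithmic, for analytic domains.
\end{abstract}

\section{Introduction, set-up, and main results}

\subsection{Introduction}
Erasing the loops of a simple random walk in chronological order produces a self-avoiding path, the loop-erased random walk (LERW). Lawler, Schramm and Werner \cite{LSW} identified its planar scaling limit as SLE$_2$. This paper concerns the speed of that convergence for the chordal walk on $\Z^2$. We first recall what is known and then explain what is added here.

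For curves parametrized by capacity, polynomial rates are known on part of the path. Bene\v{s}, Johansson Viklund and Kozdron \cite{BJK} treated the radial driving function, and Johansson Viklund \cite{JV} the stopped radial path in sufficiently regular domains. Both papers give explicit exponents. Our starting point is the chordal theorem of Lawler and Viklund \cite{LV1}. It gives a polynomial rate, with an unspecified exponent, in an analytic domain and for paths stopped at capacity $1$. Binder and Richards \cite{BR} developed a framework which covers many models. Their curves are also stopped, and their estimate in the physical domain assumes that it is a H\"older domain.

Less is known when the walk is parametrized by its length. Convergence to SLE$_2$ parametrized by Minkowski content was proved in \cite{LV2} for analytic domains, with the rate $(\log N)^{-1/60}$ at mesh $N^{-1}$. See \cite{AKM} for earlier partial results and \cite{LV3} for the radial case. We know of no better rate.

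We prove one coupling theorem which improves both \cite{LV1} and the rate in \cite{LV2}. It applies to the complete paths in every simply connected lattice domain, its constants are universal, and its errors are polynomial in both parametrizations.

The proof has three parts. First we show that in any lattice domain the LERW follows the hyperbolic geodesic between its endpoints, with exponential tails. This controls the path in narrow parts of the domain, where there is no scaling limit to compare with. The estimate is related to the crossing bounds of Kemppainen and Smirnov \cite{KS} and to Chelkak's discrete potential theory \cite{Ch}. Second, we couple the driving functions on all dyadic scales of capacity at once. On a single scale we use the arguments of \cite{LSW,JV,LV1}, with the Green's function of \cite{BLV} as observable.

Third, we show that the length of the LERW is close to the rescaled area of a mesoscopic neighborhood of it. Areas of neighborhoods are stable under perturbation of the curve, so this transfers the estimate on the paths to their natural times. Comparing neighborhoods of successive radii is the method of Lawler and Rezaei \cite{LR} for SLE, and related schemes for lattice models appear in \cite{GPS,LS}. Here the uniformity in the domain lets us apply the coupling inside the slit domains at every scale. We then need no two-point estimate.

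\subsection{Discrete quantities}\label{sect:discrete}
The set-up is that of \cite{LV1,LV2}. We write $c,C$ for positive universal constants which may change from line to line, and use $\lesssim$, $\asymp$ and $O(\cdot)$ accordingly. In statements involving a parameter $\Lambda$, the constants may depend on $\Lambda$. The open disc of radius $r$ about $z$ is $\ball(z,r)$.

\begin{itemize}
\item $A\subset\Z^2$ is finite, and both $A$ and $\Z^2\setminus A$ are connected. We mark two edges $a,b$ joining $a_+,b_+\in A$ to distinct vertices outside $A$, and identify these edges with their midpoints. We call $(A,a,b)$ a \emph{triple}.

\item $D=D_A$ is the interior of the union of the closed unit squares centered at the points of $A$. It is a Jordan domain with $a,b\in\partial D$. We write $d(z)=\dist(z,\partial D)$, and $r_D(z)$ for the conformal radius.

\item $F:D\to\Half$ is any conformal map with $F(a)=0$ and $F(b)=\infty$. We set $S(z)=\sin\arg F(z)$. The hyperbolic geodesic from $a$ to $b$ is $\Gamma=F^{-1}(i\R_+)$, and
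\[
\LL_p=\int_\Gamma d(z)^{p-1}\,|dz|,\qquad p>0 .
\]

\item $\Prob^x$ is the law of simple random walk from $x$ killed on leaving $A$, and $G_A(x,y)$ is its Green's function. The \emph{excursion} is the walk $\omega$ from $a_+$ to $b_+$ in $A$ chosen with probability $4^{-|\omega|}/G_A(a_+,b_+)$.

\item The LERW $\eta$ is the loop-erasure of the excursion with the half-edges $[a,a_+]$ and $[b_+,b]$ attached. We view it as a polygonal curve $\eta(t)$, $0\le t\le\infty$, parametrized so that $F(\eta[0,t])$ has half-plane capacity $t$. Its vertices are visited by the excursion in the same order.

\item $T_t(V)$ is the number of vertices of $\eta[0,t]$ in $V$, and $T_t=T_t(D)$.

\item The \emph{lattice times} $0=t_0<t_1<\cdots$ are the times at which $\eta$ is at the midpoint of an edge. Let $a_j=\eta(t_j)$, let $\F_j$ be generated by $\eta[0,t_j]$, and let $A_j$ be the component of $A\setminus\eta[0,t_j]$ containing $b_+$. Given $\F_j$, the rest of $\eta$ is a LERW in the triple $(A_j,a_j,b)$. This is the domain Markov property.

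\item For $j\ge0$, the domain $3^jD$ with marked points $3^ja,3^jb$ also comes from a triple. We call it the $j$th \emph{refinement}, and use the map $F(3^{-j}\,\cdot)$ for it.
\end{itemize}

We take two estimates for LERW from the literature. The first is from \cite{BLV} and the second from \cite[Section 6]{LV2}. Both are stated in this form in \cite{LV1}.

\begin{lemma}\label{lem:input}
There are $\hat c,u>0$ such that the following holds for every triple and every $v\in A$.
\begin{enumerate}
\item[(a)] If $S(v)\ge r_D(v)^{-u}$, then
$\Prob\{v\in\eta\}=\hat c\,r_D(v)^{-3/4}S(v)^3\,[1+O(r_D(v)^{-u}S(v)^{-1})]$.
\item[(b)] If $r\ge1$ and $\ball(v,2r)\cap\Z^2\subset A$, then
$\Prob\{\eta\text{ has a vertex in }\ball(v,r)\}\asymp r^{3/4}\,\Prob\{v\in\eta\}$.
\end{enumerate}
\end{lemma}

\subsection{Continuum quantities}
We normalize the Loewner equation as $\partial_tg_t(z)=1/(g_t(z)-U_t)$, so that the hull at time $t$ has capacity $t$. The driving function of $F\circ\eta$ is denoted by $U$. Chordal SLE$_2$ in $(D,a,b)$ is the curve $\gamma$ for which $F\circ\gamma$ is driven by a standard Brownian motion $W$. We write $f_t$ and $\tilde f_t$ for the inverse Loewner maps of $U$ and $W$.

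The SLE$_2$ Green's function is $G_D(z)=\tilde c\,r_D(z)^{-3/4}S(z)^3$. By \cite[Section 2.3]{LR} and scaling, there are $\tilde c,\alpha>0$ such that
\begin{equation}\label{sle1}
\Prob\{\dist(z,\gamma)\le r\}=r^{3/4}G_D(z)\,[1+O((r/d(z))^{\alpha})],\qquad r\le d(z)/2 .
\end{equation}
We set $c_*=\hat c/\tilde c$.

It is also shown in \cite{LR} that the $5/4$-dimensional Minkowski content $\Theta_t$ of $\gamma[0,t]$ exists, and is additive, continuous and strictly increasing. Under a conformal map $\psi$ it transforms with the weight $|\psi'|^{5/4}$. Let $\Theta_t(V)=\int_0^t1\{\gamma(s)\in V\}\,d\Theta_s$. Then $\E[\Theta_\infty(V)]=\int_VG_D$, and for a square $Q$ compactly contained in $D$, almost surely
\begin{equation}\label{sle2}
\Theta_t(Q)=\lim_{r\to0}r^{-3/4}\area\{z\in Q:\dist(z,\gamma[0,t])\le r\}.
\end{equation}

We use the derivative estimate of \cite{JVL}, in the form of \cite[Appendix A]{JV}. For $0<y<1$,
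\begin{equation}\label{sle3}
\Prob\left\{|\tilde f_t'(W_t+iy')|\le C(y')^{-2/3}\text{ for all }t\le4,\ y'\le y\right\}\ge1-Cy^c .
\end{equation}
Finally, we use once the qualitative fact that LERW in lattice approximations of a disc converges to SLE$_2$, uniformly up to reparametrization \cite[Theorem 1.1]{LV2}.

\subsection{Main results}
\begin{thm}\label{thm:main}
There exist $q\in(0,1/4)$ and $C<\infty$ such that the following holds. For every triple $(A,a,b)$ and every choice of $F$, there is a coupling of $\eta$ and $\gamma$, both parametrized by capacity, with these properties.
\begin{enumerate}
\item[(i)] For every $z\in D$, with $d=d(z)$,
\[
\Prob\left\{\exists\,t:\ \eta(t)\text{ or }\gamma(t)\text{ lies in }\ball(z,d/2),\text{ and }|\eta(t)-\gamma(t)|>Cd^{1-q}\right\}\le Cd^{-q}.
\]
\item[(ii)] For every $N\ge|A|^{1/2}$,
\[
\Prob\Big\{\sup_{0\le t\le\infty}|\eta(t)-\gamma(t)|>CN^{1-q}\Big\}\le CN^{-q}.
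\]
\item[(iii)] We have $\E[T_\infty]\asymp\E[\Theta_\infty]\asymp\LL_{5/4}$, while
\[
\E\Big[\sup_{0\le t\le\infty}|T_t-c_*\Theta_t|\Big]\le C\,\LL_{5/4-q}.
\]
\end{enumerate}
\end{thm}

To state the consequences, let $\eta^N$ be $N^{-1}\eta$, run so that each edge takes time $c_*^{-1}N^{-5/4}$. Let $\gamma^N$ be $N^{-1}\gamma$, parametrized by its Minkowski content. As in \cite{LV1,LV2}, the distance between parametrized curves is
\[
\rho(\gamma^1,\gamma^2)=\inf_\phi\Big[\sup_t|\phi(t)-t|+\sup_t|\gamma^2(\phi(t))-\gamma^1(t)|\Big],
\]
where $\phi$ runs over increasing homeomorphisms between their time intervals.

\begin{cor}\label{cor:natural}
There are $q>0$ and $C<\infty$ such that if $|A|\le N^2$ and $a,b$ are joined in $D$ by a curve of length at most $N$, then in the above coupling
\[
\Prob\{\rho(\eta^N,\gamma^N)>CN^{-q}\}\le CN^{-q}.
\]
\end{cor}

\begin{cor}\label{cor:analytic}
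Let $D'\ni0$ be a bounded simply connected domain with analytic boundary and distinct boundary points $a',b'$. Let $D_A\ni 0$ be the largest lattice domain in $ND'$, with $a,b$ nearest to $Na',Nb'$. Then $\eta^N$ can be coupled with an SLE$_2$ path $\gamma'$ in $(D',a',b')$, parametrized by Minkowski content, so that
$\Prob\{\rho(\eta^N,\gamma')>C'N^{-q}\}\le C'N^{-q}$.
Here $q>0$ is universal and $C'$ depends only on $(D',a',b')$.
\end{cor}

Some comments are in order.
\begin{itemize}
\item Part (ii) contains the main theorem of \cite{LV1}. It removes the analyticity, the stopping, the condition on $F$, and the time change. Corollary~\ref{cor:analytic} is the main theorem of \cite{LV2} with $N^{-q}$ in place of $(\log N)^{-1/60}$.
\item By (iii), the relative error in the length is at most a constant times the average of $d^{-q}$ with respect to the measure $d^{1/4}|dz|$ on $\Gamma$. It is small unless narrow corridors carry a noticeable part of this measure. Proposition~\ref{prop:lower} shows that in a corridor of bounded width it need not be small.
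\item We do not find the optimal exponent. Our $q$ depends on $u$ and on other unspecified exponents, and Proposition~\ref{prop:lower} shows only that the exponent in (ii) and in Corollary~\ref{cor:natural} cannot exceed $1$. We do not treat the radial walk.
\end{itemize}

\section{Conformal geometry and regularity estimates}

\subsection{Distortion estimates}\label{sect:distortion}
We refer to \cite{Lbook,Pom} for the facts in this subsection. Let $\hyp$ be the hyperbolic distance in $D$, corresponding to $|dw|/\Im w$ in $\Half$. Its density is between $1/(2d)$ and $2/d$, so
\begin{equation}\label{koebe}
|\log(d(z)/d(w))|\le2\hyp(z,w),\qquad|z-w|\le d(z)\,(e^{2\hyp(z,w)}-1).
\end{equation}
The discs $\ball(z,d(z)/2)$ and the edges joining two points of $A$ have bounded hyperbolic diameter. On such a set each of $|F'|$, $\Im F$ and $|F-x|$, for $x\in\R$, varies by a bounded factor. For $k\in\Z$ and $\Lambda\ge2$, put
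\[
z_k=F^{-1}(i2^k),\quad R_k=d(z_k),\quad I_k=[4^k,4^{k+1}],\quad\Omega_k(\Lambda)=\{z:2^k/\Lambda\le|F(z)|\le2^k\Lambda\}.
\]
Then $1/4\le R_{k+1}/R_k\le4$, the discs $\ball(z_k,cR_k)$ are disjoint, and $\LL_p\asymp\sum_kR_k^p$.

Let $f$ be conformal on $\Half$, $x\in\R$ and $y>0$. By \cite[Corollary 4.18]{Pom}, two hyperbolic rays from $x+iy$ can be chosen to form a crosscut $\sigma$ which separates $[x-y,x+y]$ from $\infty$ and satisfies
\begin{equation}\label{crosscut}
\sigma\subset\{y\le|w-x|\le2y\},\qquad\operatorname{length}f(\sigma)\lesssim y|f'(x+iy)|.
\end{equation}

Set $\lambda_a=|F(a_+)|$ and $\lambda_b=|F(b_+)|$, so that $\log(\lambda_b/\lambda_a)\lesssim|A|$. By reflection, $F$ is univalent on $\ball(a,1/2)$ and $-1/F$ is univalent on $\ball(b,1/2)$. The distortion theorem then gives the following.
\begin{itemize}
\item On $[a,a_+]$ we have $\Im F\asymp|F|\asymp\lambda_a|z-a|$, and on $[b_+,b]$ we have $\Im F\asymp|F|\asymp\lambda_b/|z-b|$. On $A$ and the edges joining its points, $\lambda_a\lesssim|F|\lesssim\lambda_b$.
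\item $R_k\asymp2^k/\lambda_a$ if $2^k\lesssim\lambda_a$, and $R_k\asymp\lambda_b/2^k$ if $2^k\gtrsim\lambda_b$.
\item $R_k\gtrsim1$ if $\lambda_a\lesssim2^k\lesssim\lambda_b$. Indeed, if $C\lambda_a\le2^k\le\lambda_b/C$, the image under $F^{-1}$ of the crosscut \eqref{crosscut} through $i2^k$ meets an edge joining two points of $A$, and so has length at least $1/2$.
\end{itemize}

A Loewner hull of capacity $t$ with $U_0=0$ has height at most $\sqrt{2t}$. Its radius about $0$ is at least $\sqrt t$ and is comparable to $\sqrt t+\max_{[0,t]}|U|$.

\subsection{Random walk estimates}
We use the discrete Harnack inequality and the Beurling estimate, see \cite{LL}. We also use the standard bounds
\begin{equation}\label{green}
G_A(x,y)\lesssim1\ \text{ if }|x-y|+1\ge d(y)/8,\qquad G_A(x,y)\gtrsim1\ \text{ if }|x-y|\le d(y)/2 .
\end{equation}
The next lemma says that on a given scale the excursion is dominated by the killed walk, however rough the domain is. It is proved in Section~\ref{sect:proof}.

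\begin{lemma}\label{lem:dom}
Let $\Lambda\ge2$, $\ee>0$ and $\lambda_a/\Lambda\le\lambda\le\Lambda\lambda_b$. Let $\tau$ be the first time that the excursion is in $\{|F|\ge\lambda/\Lambda\}$. Let $\sigma$ be a stopping time for walks which, when finite, occurs in $\{|F|\le\Lambda\lambda,\ \Im F\le\ee\lambda\}$. Then
\[
\Prob\{\sigma\text{ is finite for the part of the excursion from time }\tau\text{ on}\}\lesssim\ee^c\,\max_{x\in A}\Prob^x\{\sigma<\infty\}.
\]
\end{lemma}

\subsection{Regularity estimates}
\begin{lemma}\label{lem:track}
Let $\chi$ be either $\eta$ or $\gamma$, and let $\Lambda\ge2$.
\begin{enumerate}
\item[(a)] For all $\lambda,\ee>0$,
\[
\Prob\{\exists\,s\le t:\ |F(\chi(s))|\ge\lambda,\ |F(\chi(t))|\le\Lambda\lambda,\ \Im F(\chi(t))\le\ee\lambda\}\lesssim\ee^c.
\]
\item[(b)] For $k\in\Z$ and $M\ge1$, outside an event of probability $O(M^{-c})$, we have $|F(\chi(t))|\le2^kM$ for $t\le4^{k+1}$ and $\Im F(\chi(t))\ge2^k/M$ for $t\in I_k$.
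\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\chi=\eta$ and $\ee$ small. If $\eta(t)$ lay on one of the two terminal half-edges, Section~\ref{sect:distortion} would give $\Im F(\eta(t))\gtrsim|F(\eta(s))|\ge\lambda$, which is impossible. So on the event in question, $\eta(t)$ lies on an edge joining two points of $A$, and $\lambda_a\lesssim\lambda\lesssim\lambda_b$. Pass to neighboring vertices. The excursion then visits $\{|F|\ge c\lambda\}$, and at that time or later it visits $\{|F|\le C\Lambda\lambda,\ \Im F\le C\ee\lambda\}$. Lemma~\ref{lem:dom} gives the bound.

With strict inequalities the event is open. The bound therefore passes to the scaling limit in a disc, and by conformal invariance it holds for $\gamma$.

(b) By scaling $F$ we may take $k=0$. Up to time $4$ we have $\Im F(\chi)<3$. If $|F(\chi)|$ reaches $M$ by then, the event in (a) occurs with $\lambda=M$ and $\ee=3/M$. Otherwise, for each $t\in[1,4]$ we have $\max_{[0,t]}|F(\chi)|\in[2^j,2^{j+1}]$ for some $j\ge0$. If also $\Im F(\chi(t))<1/M$, the event in (a) occurs with $\lambda=2^j$ and $\ee=2^{-j}/M$. Now sum over $j$.
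\end{proof}

In particular, for either curve,
\begin{gather}
\Prob\{\chi\text{ meets }\Omega_k(\Lambda)\cap\{S\le\ee\}\}\lesssim\ee^c,\qquad\Prob\{\chi\text{ meets }\ball(z,d(z)/2)\}\lesssim S(z)^c,\label{screen}\\
\Prob\Big\{\sup_{t\in I_k}\hyp(\chi(t),z_k)\ge m\Big\}\lesssim e^{-cm}.\label{fellow}
\end{gather}

\begin{lemma}\label{lem:onepoint}
After decreasing $u$, so that in particular $u\le1/4$, we have for $v\in A$, $z\in D$ and $1\le r\le d(z)/4$,
\begin{align}
\Prob\{v\in\eta\}&\lesssim d(v)^{-3/4}\,\Prob\{\eta\text{ meets }\ball(v,d(v)/2)\},\label{op1}\\
\Prob\{v\in\eta\}&=c_*G_D(v)+O(d(v)^{-3/4-u}),\label{op2}\\
\Prob\{\dist(z,\eta)\le r\}&\lesssim(r/d(z))^{3/4}\,(S(z)^3+d(z)^{-u}).\label{op3}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $d(v)$ and $d(z)$ are large. Lemma~\ref{lem:input}(b) with $r=d(v)/2$ gives \eqref{op1}. When Lemma~\ref{lem:input}(a) applies, it gives \eqref{op2}. When it does not, both $\Prob\{v\in\eta\}$ and $G_D(v)$ are $O(d(v)^{-3/4-c})$, by \eqref{op1} and \eqref{screen}. Finally, \eqref{op3} follows from \eqref{op2} and Lemma~\ref{lem:input}(b) at a vertex nearest to $z$.
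\end{proof}

The following is a variant of the bottleneck estimates in \cite[Section 6]{LV2}.

\begin{lemma}\label{lem:return}
Let $100\le r\le d(z)/20$, $r'\ge r$ and $n\in\{1,2\}$. The probability that $\eta$ visits $\ball(z,r)$ at $n+1$ times, and leaves $\ball(z,r')$ between any two of them, is $O\big((r/d(z))^{3/4}(r/r')^n\big)$.
\end{lemma}
\begin{proof}
Let $j$ be the first index with $a_j\in\ball(z,4r)$. By \eqref{op3}, it exists with probability $O((r/d(z))^{3/4})$. Condition on $\F_j$. We may assume that $r'/r$ is large and that $z\in D_{A_j}$. Then $\ball(z,3r)\subset D_{A_j}$, and the boundary of this domain comes within distance $4r$ of $z$.

Let $V$ be the set of vertices in $\ball(z,r+1)$. Consider the walk killed outside $A_j$ and started in $V$. By the Beurling estimate it leaves $\ball(z,r')$ with probability $O((r/r')^{1/2})$. Let $y$ be its exit point and $v$ a vertex nearest to $z$. By \eqref{green} and the Beurling estimate,
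\[
\Prob^y\{\text{hit }V\}\lesssim G_{A_j}(v,y)\le\Prob^v\{\text{leave }\ball(z,r'/2)\}\max_{x}G_{A_j}(x,y)\lesssim(r/r')^{1/2},
\]
where $x$ runs over the exit points from $\ball(z,r'/2)$. A round trip thus has probability $O(r/r')$.

By Harnack's inequality, $G_{A_j}(\cdot,b_+)$ varies by a bounded factor on $V$. Hence the excursion in $A_j$ makes $n$ round trips after its first visit to $V$ with probability $O((r/r')^n)$.
\end{proof}

\begin{lemma}\label{lem:count}
For $\ell\ge1$, let $n_k(\ell)$ be the largest size of a $20\ell$-separated subset of $\eta\cap\Omega_k(\Lambda)\cap\{d\le\ell\}$. Then $\Prob\{n_k(\ell)\ge m\}\lesssim e^{-cm}$.
\end{lemma}
\begin{proof}
At most two of the points lie on the terminal half-edges, so we may assume $\lambda_a\lesssim2^k\lesssim\lambda_b$. Each remaining point is within distance $1/2$ of a vertex of $\eta$ in $V=\Omega_k(C\Lambda)\cap\{d\le2\ell\}$. Along a walk, mark the first visit to $V$, and then successively the first visit to $V$ at distance at least $8\ell$ from the previous mark. If $n_k(\ell)\ge m$, the excursion has at least $m-2$ marks. A killed walk started in $V$ dies before moving distance $8\ell$ with probability at least $c$. So it has $m-2$ marks with probability $O(e^{-cm})$, and Lemma~\ref{lem:dom} applies.
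\end{proof}

\section{Coupling the Loewner processes}
We first treat one interval $I_k$, by the method of \cite{LSW} and with the observable of \cite{LV1}. We then glue the intervals together. Let $D_t=D\setminus\eta[0,t]$ and $F_t=g_t\circ F-U_t$.

\subsection{One step}
We need to compare the slit domain $D_{t_j}$ with the lattice domain $D_{A_j}$.

\begin{lemma}\label{lem:slit}
Let $z\in D_{t_j}$. Suppose that $\delta=\dist(z,\partial D_{t_j})$ is large and that $\sin\arg F_{t_j}(z)\ge1/2$. Then $z\in D_{A_j}$, and the SLE$_2$ Green's functions of $(D_{t_j},a_j,b)$ and $(D_{A_j},a_j,b)$ at $z$ agree up to a factor $1+O(\delta^{-1/4})$.
\end{lemma}
\begin{proof}
Remove from $D$ the closed squares of the visited vertices, and let $D'$ be the component containing $z$. Let $\varphi$ map $D_{t_j}$ conformally onto the unit disc with $\varphi(z)=0$. Each $x\in\partial D'\cap D_{t_j}$ is joined to the slit by a segment inside a removed square. By the Beurling estimate, the image of this segment has diameter at most $\ee=C\delta^{-1/2}$. Thus $\varphi(D')\supset\ball(0,1-\ee)$, and the conformal radii of $D'$ and $D_{t_j}$ agree up to a factor $1+O(\ee)$.

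Take a simple curve $\beta$ from $a_j$ to $b$ in $D_{A_j}$. The segments do not cross $\beta$. So for $x\in\partial D'$, the point $\varphi(x)$ is within $\ee$ of the arc between $\varphi(a_j)$ and $\varphi(b)$ on the same side of $\beta$ as $x$. Therefore
\[
\arg F_{t_j}(x)=\pi\,1\{x\text{ is to the left of }\beta\}+O(\sqrt\ee),
\]
unless $\varphi(x)$ is within $\sqrt\ee$ of $\varphi(a_j)$ or $\varphi(b)$. These exceptional points have harmonic measure $O(\sqrt\ee)$ from $z$. Hence $\arg F_{t_j}(z)$ equals $\pi$ times the harmonic measure in $D'$ of the boundary to the left of $\beta$, up to $O(\sqrt\ee)$.

If $D'\ne D_{A_j}$, then $D'$ lies on one side of $\beta$, which contradicts the assumption on the sine. So $D'=D_{A_j}$, and the angles also agree up to $O(\sqrt\ee)$.
\end{proof}

By scaling $F$, take $k=0$, and suppose that $R=R_0$ is large. Set $M=R^\theta$ for a small constant $\theta$, and $h=R^{-u/3}$.

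Suppose that $t\le5$ and $|U|\le M+1$ on $[0,t]$. By the Loewner equation, $w=f_t(U_t+10i)$ satisfies $\Im w\ge10$ and $|w|\lesssim M$, while the hull has height less than $4$. So $F^{-1}(w)$ is at distance at least $RM^{-C}$ from $\partial D_t$. By distortion, for $\theta$ small,
\begin{equation}\label{deep}
\dist(F_t^{-1}(z),\partial D_t)\gtrsim R^{1/2},\qquad z\in\{i,\,1+i,\,-1+i\}.
\end{equation}
If $t$ is a lattice time, the Beurling estimate now shows that the piece of $\eta$ up to the next lattice time has an image under $F_t$ of diameter $O(R^{-1/4})$. During this piece $U$ moves by $O(R^{-1/4})$ and the capacity grows by $O(R^{-1/2})$.

Call $t_j$ \emph{admissible} if $t_j\le4$ and $|U|\le M$ on $[0,t_j]$. A \emph{step} from an admissible $t_j$ ends at the first lattice time $t$ with $t-t_j\ge h$ or $|U_t-U_{t_j}|\ge\sqrt h$. Let $\Delta=t-t_j$ and $\xi=U_t-U_{t_j}$. Then $\Delta\le2h$, and $U$ moves by at most $2\sqrt h$ during the step.

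\begin{lemma}\label{lem:step}
If $t_j$ is admissible, then
\[
\E[\xi\mid\F_j]=O(h^{3/2}),\qquad\E[\xi^2-\Delta\mid\F_j]=O(h^{3/2}),\qquad\E[\Delta\mid\F_j]\ge h/3.
\]
\end{lemma}
\begin{proof}
Let $v_\pm$ be vertices nearest to $F_{t_j}^{-1}(\pm1+i)$, and let $z=F_{t_j}(v_\pm)=\pm1+i+O(R^{-1/2})$. The Green's function of $D_t$ at $v_\pm$ is a constant times $|F_t'|^{3/4}(\Im F_t)^{9/4}|F_t|^{-3}$. By the Loewner equation, up to errors $O(h^{3/2})$, the step changes $z$ to $z-\xi+\Delta/z$ and adds $-\Delta/z^2$ to $\log F_t'(v_\pm)$. The Green's function is therefore multiplied by
\[
1+3\xi\Re\frac1z+(\xi^2-\Delta)\Big(\frac{15}4\Re\frac1{z^2}+\frac9{4|z|^2}\Big)+O(h^{3/2})=1\pm\frac32\xi+\frac98(\xi^2-\Delta)+O(h^{3/2}).
\]
By \eqref{op2}, \eqref{deep} and Lemma~\ref{lem:slit}, the conditional probability of $\{v_\pm\in\eta\}$ at either end of the step is $c_*$ times this Green's function, with relative error $O(R^{-u/2})=O(h^{3/2})$. Conditional probabilities are martingales, so the two choices of sign give the first two claims. The third follows because $\xi^2+\Delta\ge h$.
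\end{proof}

\subsection{Sequence of steps}
Let $j_k$ be the first $j$ with $t_j\ge4^k$. Throughout, $q$ denotes a small universal exponent which we decrease as needed.

\begin{prop}\label{prop:block}
For each $k$, one can couple $\eta$ with a standard Brownian motion $B^k$, independent of $\F_{j_k}$, so that
\[
\Prob\Big\{\sup_{t\in I_k}|U_t-U_{4^k}-B^k_{t-4^k}|>2^kR_k^{-q}\Big\}\lesssim R_k^{-q}.
\]
\end{prop}
\begin{proof}
Take $k=0$ and $R$ large, as above. Starting at $s_0=t_{j_0}$, make steps ending at times $s_1,s_2,\dots$ until the first time $s_{n_*}$ that is not admissible. Lemma~\ref{lem:step} gives $\E[n_*]\lesssim1/h$.

Use the Skorokhod embedding successively for the conditionally centered increments of $U$. This gives a Brownian motion $B$, independent of $\F_{j_0}$, and stopping times $0=\tau_0\le\tau_1\le\cdots$ at which $B$ equals the partial sums of these increments. Given the past, $\tau_{n+1}-\tau_n$ has second moment $O(h^2)$, and its mean is the conditional variance of the increment. By Lemma~\ref{lem:step} and Doob's inequality,
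\[
\E\Big[\max_{n\le n_*}|U_{s_n}-U_{s_0}-B_{\tau_n}|\Big]\lesssim h^{1/2},\qquad\E\Big[\max_{n\le n_*}|s_n-s_0-\tau_n|\Big]\lesssim h^{1/2}.
\]
Thus both maxima are at most $h^{1/4}$, outside an event of probability $O(h^{1/4})$.

By Lemma~\ref{lem:track}(b), $|U|\le M$ on $[0,5]$ except with probability $O(M^{-c})$. In that case $s_0\le1+h$, $U$ moves by $O(\sqrt h)$ on $[1,s_0]$, and $s_{n_*}>4$. Finally, except with probability $O(h)$, the oscillation of $B$ on subintervals of $[0,4]$ of length $2h^{1/4}$ is at most $h^{1/10}$. On the intersection of these events, the supremum in the statement is $O(h^{1/10})$.
\end{proof}

\begin{prop}\label{prop:driver}
There is a coupling of $\eta$ and a standard Brownian motion $W$ such that for every $k\in\Z$,
\[
\Prob\Big\{\sup_{t\le4^{k+1}}|U_t-W_t|>2^kR_k^{-q}\Big\}\lesssim R_k^{-q}.
\]
\end{prop}
\begin{proof}
Given $\eta$, sample the paths $B^k$, $k\in\Z$, independently. Each is sampled from its conditional law given $\F_{j_{k+1}}$ in Proposition~\ref{prop:block}. Then $B^k$ is independent of $\F_{j_k}$. Given $\F_{j_k}$, it is also independent of $(B^l)_{l<k}$. So the $B^k$ are independent Brownian motions, and we use them as the increments of $W$ on the intervals $I_k$.

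Let $R_k$ be large and $m=\lfloor\frac14\log_2R_k\rfloor$. For $k-m\le l\le k$ we have $R_l\ge R_k^{1/2}$. By Proposition~\ref{prop:block}, the total error from these intervals is $O(2^kR_k^{-q/2})$, except with probability $O(mR_k^{-q/2})$. On $[0,4^{k-m}]$, both $|U|$ and $|W|$ are at most $2^{k-m/2}$ except with probability $O(2^{-cm})$, by Lemma~\ref{lem:track}(b). Now decrease $q$.
\end{proof}

From now on, $\eta$ and $\gamma$ are coupled in this way.

\section{Coupling the paths}
We begin with one interval $I_k$. The crosscut argument used for the tip is that of \cite{JV,LV1}.

\begin{prop}\label{prop:paths}
For every $k$, $\ \Prob\{\sup_{t\in I_k}|\eta(t)-\gamma(t)|>R_k^{1-q}\}\lesssim R_k^{-q}$.
\end{prop}
\begin{proof}
Take $k=0$ and $R=R_0$ large. With $q$ from Proposition~\ref{prop:driver}, set
\[
\ee=R^{-q},\qquad y=\ee^{1/2},\qquad\delta=y^{1/3},\qquad M=\delta^{-\theta},
\]
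where $\theta$ is a small constant. Outside an event of probability $O(R^{-c})$, three things hold: $|U-W|\le\ee$ on $[0,4]$, the event in \eqref{sle3} occurs, and
\[
\gamma[1,4]\subset V:=\{|F|\le M,\ \Im F\ge1/M\}.
\]
We work on this event and fix $t\in[1,4]$.

Compare the reverse Loewner flows of $U$ and $W$ as in \cite{JVRW}. If $Z_s$ and $\tilde Z_s$ are the two flows from $z$, then $|\partial_s(Z_s-\tilde Z_s)|$ is at most $|Z_s-\tilde Z_s|+\ee$ times $\frac12\partial_s\log(\Im Z_s\Im\tilde Z_s)$. Gronwall's inequality gives $|f_t(z)-\tilde f_t(z)|\lesssim\ee/y=y$ for $\Im z\ge y/2$. Together with Cauchy's estimate and \eqref{sle3}, this yields
\[
|f_t(W_t+iy)-F(\gamma(t))|\lesssim\delta,\qquad y|f_t'(W_t+iy)|\lesssim\delta .
\]
Apply \eqref{crosscut} to $f_t$ at $W_t+iy$, noting that $|U_t-W_t|<y$, and map the crosscut to $D$. On $V$, both $d$ and $|(F^{-1})'|$ lie between $RM^{-C}$ and $RM^C$. We obtain a crosscut $\sigma$ of $D_t$ which separates the tip $\eta(t)$ from $b$ and lies in $\ball(\gamma(t),r)$, where $r=RM^C\delta$. For $\theta$ small, $r$ is much smaller than $d(\gamma(t))$. Hence the endpoints of $\sigma$ are $\eta(s_1)$ and $\eta(s_2)$ for some $0<s_1\le s_2\le t$.

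Let $L=R\delta^{1/4}$ and suppose $|\eta(t)-\gamma(t)|>L$. The Jordan curve $\sigma\cup\eta[s_1,s_2]$ has $b$ in its exterior, so $\eta(t)$ lies on it or inside it. Therefore $\eta[s_1,s_2]$ leaves $\ball(\gamma(t),L)$. The path is outside this disc again at time $t$, and it must cross $\sigma$ after time $t$. So $\eta$ visits $\ball(\gamma(t),r)$ three times and leaves $\ball(\gamma(t),L)$ in between.

Cover $V$ by $O(M^C\delta^{-2})$ discs of radius $r$ with centers in $V$. Apply Lemma~\ref{lem:return} at each center, with radii $2r$ and $L/2$. The probability that such a triple visit occurs for some $t$ is at most
\[
CM^C\,\delta^{-2}\,\delta^{3/4}\,(\delta^{3/4})^2=CM^C\delta^{1/4}.
\]
For $\theta$ small this is a negative power of $R$, and so is $L/R$.
\end{proof}

In the next two proofs, $q_1$ is the exponent in Proposition~\ref{prop:paths} and $\kappa>0$ is a constant much smaller than $q_1$.

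\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $d=d(z)$ be large. If $S(z)\le d^{-\kappa}$, then by \eqref{screen} neither curve meets $\ball(z,d/2)$, except with probability $O(d^{-c\kappa})$.

Otherwise choose $k$ with $2^k\le|F(z)|<2^{k+1}$, and let $m=\lceil2\kappa\log_2d\rceil$. Before time $4^{k-m}$, the heights of the curves in $\Half$ are too small for them to meet the disc. By time $4^{k+m}$ they have reached $\{|F|\ge2^{k+m}\}$. So by Lemma~\ref{lem:track}(a), they meet the disc after that time with probability $O(d^{-c\kappa})$. For $|l-k|\le m$, \eqref{koebe} gives $d^{1-6\kappa}\lesssim R_l\lesssim d^{1+6\kappa}$. Apply Proposition~\ref{prop:paths} to these $O(\log d)$ intervals $I_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $N$ be large, and set $R=N^{1-q_1/4}$, $\ell=N^{1-\kappa}$ and $L=\ell\log^2N$. Since $D$ has area at most $N^2$, we have $R_k\lesssim N$ for all $k$, and $R_k\ge R$ for only $O((N/R)^2)$ values of $k$. By Proposition~\ref{prop:paths}, the curves are within $O(N^{1-q_1})$ of each other on all these intervals, except with probability $O(N^{-q_1/4})$.

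For the remaining $k$ we show that both curves stay in $\ball(z_k,L)$ during $I_k$. Let $m_k$ be the hyperbolic distance from $z_k$ to $D\setminus\ball(z_k,L)$. By \eqref{fellow}, it suffices to show that the sum of $e^{-cm_k}$ over these $k$ is $O(N^{-c'})$ for some $c'>0$.

The indices with $2^k\notin[\lambda_a/N,N\lambda_b]$ contribute $O(N^{-c'})$. Indeed, for them $e^{-2m_k}\lesssim R_k$ by \eqref{koebe}, and $R_k$ decays geometrically from $O(1/N)$.

There are $O(N^2)$ other indices. Cover $\{d\ge\ell\}$ by $O(N^{2\kappa})$ discs $\ball(x_i,\ell/2)$ with $d(x_i)\ge\ell$. A path from $z_k$ which leaves $\ball(z_k,L)$ either meets one of these discs or has hyperbolic length at least $L/(2\ell)$. Hence
\[
e^{-cm_k}\lesssim e^{-cL/(2\ell)}+\sum_ie^{-c\hyp(z_k,x_i)}.
\]
The first term is smaller than any power of $N$. For the second, $\hyp(z_k,x_i)\ge\frac12\log(\ell/R)$ when $R_k<R$, and the $z_k$ are equally spaced along a geodesic. So its sum over $k$ is $O(N^{2\kappa}(R/\ell)^{c/4})$. This is a negative power of $N$ if $\kappa$ is small.
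\end{proof}

\section{Coupling the natural times}
We first compare $T$ and $\Theta$ in a single Whitney square. We then bound the time spent in squares far from $\Gamma$, and sum.

\subsection{One square}
Part (i) of the theorem transfers \eqref{sle1} to LERW in every triple.

\begin{lemma}\label{lem:ball}
There is $\alpha\in(0,1/4)$ such that for $z\in D$, $d=d(z)$ and $r\le d/4$,
\[
\Prob\{\dist(z,\eta)\le r\}=r^{3/4}G_D(z)+O\big((r/d)^{3/4+\alpha}+d^{-\alpha}\big).
\]
\end{lemma}
\begin{proof}
Let $d$ be large and $\delta=Cd^{1-q}$. By Theorem~\ref{thm:main}(i), the probability lies between $\Prob\{\dist(z,\gamma)\le r-\delta\}$ and $\Prob\{\dist(z,\gamma)\le r+\delta\}$, up to $O(d^{-q})$. Now use \eqref{sle1} and $G_D(z)\lesssim d^{-3/4}$.
\end{proof}

Let $Q$ be a square of side $s$ with $\dist(Q,\partial D)\ge10s$. For $V\subset Q$, set
\[
J_r(t,V)=r^{-3/4}\area\{z\in V:\dist(z,\eta[0,t])\le r\},\qquad J_r(t)=J_r(t,Q).
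\]
Define $\tilde J_r$ in the same way for $\gamma$. Given $1\le r\le s$, divide $Q$ dyadically into congruent squares $P$, with centers $z_P$ and side in $(r/2,r]$. Let $100r\le r_1\le r_2\le s/2$, and let $\tau_P$ be the first $j$ with $a_j\in\ball(z_P,r_1)$.

\begin{lemma}\label{lem:orth}
For each $P$, let $Y_P(t)$ be a function of $\eta[0,t]$ with $Y_P(0)=0$ and $|Y_P|\le H$, which changes only while $\eta$ is in $\ball(z_P,2r)$. Suppose that $|\E[Y_P(\infty)\mid\F_{\tau_P}]|\le\beta$ on $\{\tau_P<\infty\}$. Then, with $n=(s/r)^2(r_1/s)^{3/4}$,
\[
\E\Big[\sup_t\Big|\sum_PY_P(t)\Big|\Big]\lesssim n\Big(\beta+H\frac{r_1}{r_2}\Big)+H\frac{r_2}r\Big(\sqrt n+\frac{r_2}r\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma_P$ be the first $j>\tau_P$ with $a_j\notin\ball(z_P,r_2)$. Let $E_P$ be the event that $\eta$ visits $\ball(z_P,2r)$ after $t_{\sigma_P}$. By \eqref{op3} and Lemma~\ref{lem:return},
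\[
\sum_P\Prob\{\tau_P<\infty\}\lesssim n,\qquad\sum_P\Prob(E_P)\lesssim nr_1/r_2 .
\]
On $\{\tau_P<\infty\}$, put $\mu_P=\E[Y_P(t_{\sigma_P})\mid\F_{\tau_P}]$ and $X_P=Y_P(t_{\sigma_P})-\mu_P$. Otherwise set both equal to $0$. Then $\E|\mu_P|\le\beta\,\Prob\{\tau_P<\infty\}+2H\,\Prob(E_P)$, and for all $t$,
\[
\big|Y_P(t)-X_P1\{t_{\sigma_P}\le t\}\big|\le|\mu_P|+2H1_{E_P}+H1\{t_{\tau_P}\le t<t_{\sigma_P}\}.
\]
At any given time, the last indicator is nonzero for $O((r_2/r)^2)$ squares. It remains to bound the sum of the terms $X_P1\{t_{\sigma_P}\le t\}$.

Split the squares into $O((r_2/r)^2)$ classes, within which the centers are more than $4r_2$ apart. In one class, the intervals $[\tau_P,\sigma_P]$ are disjoint. So the $X_P$ are orthogonal, and $\sum_PX_P1\{t_{\sigma_P}\le t\}$ is always one of the values of the martingale $j\mapsto\sum_P\E[X_P\mid\F_j]$. By Doob's inequality, its supremum has second moment $O(H^2\sum_P\Prob\{\tau_P<\infty\})$, the sum being over the class. The Cauchy--Schwarz inequality over the classes gives the term $H(r_2/r)\sqrt n$.
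\end{proof}

Consider the half-open dyadic squares of the grid whose unit squares are centered at $\Z^2$. The \emph{Whitney squares} are the maximal ones among those whose distance to $\partial D$ is at least $10$ times their side and which lie in $D$. They partition $D$.

\begin{lemma}\label{lem:scales}
\begin{enumerate}
\item[(a)] For $2\le r\le s$, $\ \E[\sup_t|J_r(t)-J_{r/2}(t)|]\lesssim s^{5/4}(r^{-c}+(r/s)^c)$.
\item[(b)] If $Q$ is a Whitney square, $s$ is large, and $s^{1/100}\le r\le2s^{1/100}$, then
\[
\E[\sup_t|T_t(Q)-c_*J_r(t)|]\lesssim s^{5/4-c}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\min(\alpha,u,1/8)$, $K=\min(r,s/r)^\theta$ and $r_1=Kr$. Then $n=(s/r)^{5/4}K^{3/4}$. If $K$ is bounded, (a) follows from $\E[J_r(\infty)]\lesssim s^{5/4}$, so we assume that $K$ is large.

Condition on $\F_{\tau_P}$, and let $D'$ be the lattice domain that remains. Either $P$ is cut off from $D'$, and then the variables $Y_P$ below vanish, or $P\subset D'$ at distance comparable to $Kr$ from $\partial D'$. In the second case, Lemma~\ref{lem:ball} applied in $D'$ gives
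\begin{equation}\label{mean}
\E[J_{r'}(\infty,P)\mid\F_{\tau_P}]=\int_PG_{D'}+O(r^{5/4}K^{-3/4-\alpha}),\qquad r'\in\{r,r/2\}.
\end{equation}

(a) Take $Y_P=J_r(\cdot,P)-J_{r/2}(\cdot,P)$ and $r_2=K^2r$. Then $H\lesssim r^{5/4}$, and $\beta\lesssim r^{5/4}K^{-3/4-\alpha}$ by \eqref{mean}. Lemma~\ref{lem:orth} gives the bound
\[
Cs^{5/4}\big(K^{-\alpha}+K^{-1/4}+K^{19/8}(r/s)^{5/8}+K^4(r/s)^{5/4}\big)\lesssim s^{5/4}K^{-\alpha}.
\]

(b) Take $Y_P=T_\cdot(P)-c_*J_r(\cdot,P)$ and $r_2=Kr^3$. Then $H\lesssim r^2$. Each $P$ is a union of unit squares centered at vertices, and on each of these $G_{D'}$ varies by a factor $1+O(1/r_1)$. So \eqref{op2} in $D'$ and \eqref{mean} again give $\beta\lesssim r^{5/4}K^{-3/4-\alpha}$. Lemma~\ref{lem:orth} now gives the bound
\[
C\big(s^{5/4}K^{-\alpha}+s^{5/4}r^{-1}+r^6s^{5/8}+r^8\big)\lesssim s^{5/4-c}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:square}
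For every Whitney square $Q$ of side $s$,
\[
\E\Big[\sup_t|T_t(Q)-c_*\Theta_t(Q)|\Big]\lesssim s^{5/4-c}.
\]
\end{prop}
\begin{proof}
We have $\E[\Theta_\infty(Q)]\lesssim s^{5/4}$, and $Q$ contains no vertex unless $s\gtrsim1$. So we may assume that $s$ is large. Summing Lemma~\ref{lem:scales} over dyadic radii gives
\begin{equation}\label{TJ}
\E\Big[\sup_t|T_t(Q)-c_*J_r(t)|\Big]\lesssim s^{5/4}(r/s)^c,\qquad s^{1/100}\le r\le s.
\end{equation}

Next apply Lemma~\ref{lem:scales}(a) in the $j$th refinement, to the square $3^jQ$ and the radius $3^jr$, and let $j\to\infty$. By Theorem~\ref{thm:main}(ii), the rescaled walks converge in law to $\gamma$, uniformly in $t$. Since level sets of a distance function have zero area, $J_r(t)$ is a continuous function of the curve for each $t$. Fatou's lemma gives $\E[\sup_t|\tilde J_r(t)-\tilde J_{r/2}(t)|]\lesssim s^{5/4}(r/s)^c$. Summing over dyadic radii and using \eqref{sle2}, we get
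\begin{equation}\label{ThJ}
\E\Big[\sup_t|\Theta_t(Q)-\tilde J_r(t)|\Big]\lesssim s^{5/4}(r/s)^c,\qquad0<r\le s.
\end{equation}

Let $r=s^{1-q/2}$ and $\delta=Cs^{1-q}$. Apply Theorem~\ref{thm:main}(i) at the center of $Q$. Outside an event of probability $O(s^{-q})$, we have for all $t$
\[
(1-\delta/r)^{3/4}\tilde J_{r-\delta}(t)\le J_r(t)\le(1+\delta/r)^{3/4}\tilde J_{r+\delta}(t).
\]
On the exceptional event, use $J_r,\tilde J_r\le s^2r^{-3/4}=s^{5/4+3q/8}$. With \eqref{ThJ}, this shows that $\E[\sup_t|J_r(t)-\Theta_t(Q)|]\lesssim s^{5/4-c}$. Now use \eqref{TJ}.
\end{proof}

\subsection{Time spent away from the geodesic}
A narrow passage may open into a large side chamber. To control the time spent there, we need the probability of entering the chamber to decay with an exponent larger than $5/4$. The random walk exponent $1$ is not enough, so we use the factor $S^3$ in \eqref{op3}.

\begin{lemma}\label{lem:chamber}
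If $\Omega_k(\Lambda)$ contains a vertex, then for $M\ge1$,
\[
\Prob\{\eta\text{ meets }\Omega_k(\Lambda)\setminus\ball(z_k,MR_k)\}\lesssim M^{-7/5}.
\]
\end{lemma}
\begin{proof}
Note that $R_k\gtrsim1$, and let $M$ be large. By \eqref{crosscut}, there are two crosscuts of $D$, each separating $a$ from $b$ and of length $O(R_k)$, which bound a region $\Omega$ with $\Omega_k(\Lambda)\subset\overline\Omega\subset\Omega_k(4\Lambda)$. Let $X$ be their union together with the part of $\Gamma$ between them, so that $X\subset\ball(z_k,CR_k)$. The set $\Omega\setminus X$ has two components. Each is bounded by $X$ and by a part of only one of the two arcs of $\partial D$ between $a$ and $b$.

Put $n_0=\lceil2/u\rceil$, $n=100n_0$, $\nu=M^{1/n}$, $r_j=R_k\nu^j$ and $\ell_j=r_j\nu^{-1/50}$. Let $\tau_j$ be the first index $i$ such that $\eta[0,t_i]$ meets $\Omega\setminus\ball(z_k,r_j)$. For $n_0<j\le n$, let $H_j$ be the event that by time $t_{\tau_j}$ the walk has met
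\[
V_j=\{x\in\Omega:\ r_j/2\le|x-z_k|\le r_j,\ d(x)\ge\ell_j\}.
\]
If $\tau_j<\infty$ and $H_j$ fails, then $\eta$ has crossed the annulus between the radii $r_j/2$ and $r_j$ inside $\Omega\cap\{d<\ell_j\}$. By Lemma~\ref{lem:count}, this has probability $O(\exp(-c\nu^{1/50}))$, which is negligible.

Cover $V_j$ by $O(\nu^{1/25})$ discs $\ball(x,\ell_j/10)$ with $x\in V_j$. Condition on $\F_{\tau_{j-1}}$, and let $D'$ be the remaining lattice domain. No removed square meets $\Omega\setminus\ball(z_k,2r_{j-1})$. So each center $x$ is either cut off together with its disc, or lies in $D'$ at distance at least $\ell_j-1$ from $\partial D'$.

In the second case, run a Brownian motion from $x$. By the Beurling estimate, it reaches $\ball(z_k,2r_{j-1})$ before $\partial D$ with probability $O(\nu^{-1/2})$. Otherwise it stays in its component of $\Omega\setminus X$ and leaves $D'$ through the corresponding arc of $\partial D$. The sine of $x$ in $D'$ is therefore $O(\nu^{-1/2})$. Since $\ell_j^{-u}\lesssim\nu^{-2}$, \eqref{op3} gives
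\[
\Prob(H_j\mid\F_{\tau_{j-1}})\lesssim\nu^{1/25-3/2}.
\]
Hence all the $H_j$ occur with probability $O(M^{-0.99\cdot1.46})$, and $0.99\cdot1.46>7/5$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $0<\ee\le1$ and $V=\Omega_k(\Lambda)\cap\{S\le\ee\}$, then $\E[T_\infty(V)+\Theta_\infty(V)]\lesssim R_k^{5/4}\ee^c$.
\end{lemma}
\begin{proof}
For $T$ we may assume that $V$ contains a vertex. For $\ell=1,2,4,\dots$, consider the vertices $v\in V$ with $\ell/4<d(v)\le\ell/2$. If $\eta$ meets $\ball(v,d(v)/2)$, it does so at a point of $\Omega_k(C\Lambda)$ with $S\le C\ee$ and $\ell/8\le d\le\ell$. Let $E_\ell$ be the event that $\eta$ contains such a point. By \eqref{screen} and Lemma~\ref{lem:chamber},
\[
\Prob(E_\ell)\lesssim\min\{\ee^c,(R_k/\ell)^{7/5}\}.
\]
The number of these $v$ whose disc is met is $O(\ell^2n_k(\ell)1_{E_\ell})$, where $n_k(\ell)$ is defined with $C\Lambda$. By \eqref{op1}, Lemma~\ref{lem:count} and H\"older's inequality,
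\[
\E[T_\infty(V)]\lesssim\sum_\ell\ell^{5/4}\,\E[n_k(\ell)1_{E_\ell}]\lesssim\sum_\ell\ell^{5/4}\,\Prob(E_\ell)^{9/10}\lesssim R_k^{5/4}\ee^{c'}.
\]
The last step uses $\frac9{10}\cdot\frac75>\frac54$.

For $\Theta$, apply this bound in the $j$th refinement and divide by $3^{5j/4}$. By \eqref{op2}, the lower limit of the left-hand side as $j\to\infty$ is at least $c_*\int_VG_D$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Lemma~\ref{lem:tail} with $\ee=1$ shows that $\E[T_\infty+\Theta_\infty]\lesssim\LL_{5/4}$. For the lower bounds, the disc $\ball(z_k,cR_k)$ contributes at least $cR_k^{5/4}$ to $\E[\Theta_\infty]$. By \eqref{op2}, it does the same for $\E[T_\infty]$ when $R_k$ is large. Moreover, $\eta$ has a vertex in $\Omega_k(C)$ whenever $\lambda_a\le2^k\le\lambda_b$, which accounts for the bounded $R_k$ in this range. The other $k$ contribute $O(1)$ to $\LL_{5/4}$.

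For the error bound, consider the Whitney squares with center in $\{2^k\le|F|<2^{k+1}\}$. Let $\ee=\min(1,R_k^{-\kappa})$, with $\kappa$ small. Of these squares, $O(1/\ee)$ have $S\ge\ee$ at the center, and by \eqref{koebe} their sides are $O(R_k/\ee^2)$. By Proposition~\ref{prop:square}, they contribute $O(R_k^{5/4-c}\ee^{-4})$ to the expected error. By Lemma~\ref{lem:tail}, the other squares contribute $O(R_k^{5/4}\ee^c)$. For small $\kappa$ and $q$, both bounds are $O(R_k^{5/4-q})$. Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:natural}]
By the Gehring--Hayman theorem \cite[Theorem 4.20]{Pom}, $\Gamma$ has length $O(N)$. Also $d\lesssim N$, so $\LL_{5/4-q}\lesssim N^{5/4-q}$. The length of $\eta[0,t]$ differs from $T_t$ by at most $1$. Use the time change that matches points of equal capacity, and apply (ii), (iii) and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
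Constants may now depend on $(D',a',b')$. The domain $\check D=N^{-1}D_A$ has area and perimeter $O(1)$, so Corollary~\ref{cor:natural} applies. By \cite[Section 7]{LV2}, there is a conformal map $\psi:\check D\to D'$ which matches the marked points and satisfies $|\psi(z)-z|\lesssim N^{-1}\log N$. Let $\gamma'$ be $\psi(\gamma^N)$, parametrized by its content.

The supremum of the difference between the two contents has expectation at most $\int_{\check D}\big||\psi'|^{5/4}-1\big|\,G_{\check D}$. At distance at least $N^{-1/2}$ from $\partial\check D$, Cauchy's estimate gives $|\psi'-1|\lesssim N^{-1/2}\log N$. The rest of the integral is at most the sum of the integrals of $G_{\check D}$ and $G_{D'}$ over boundary layers of width $O(N^{-1/2})$. This is $O(N^{-1/8})$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Lower bounds}
\begin{prop}\label{prop:lower}
\begin{enumerate}
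\item[(a)] For every triple and every coupling, with probability at least $c$ the curve $\gamma$ contains a point at distance at least $1/8$ from $\eta$.
\item[(b)] Let $A=\{1,\dots,n\}\times\{1,\dots,w\}$, with $a$ and $b$ the horizontal boundary edges at the two ends of the bottom row. For at least one $w\in\{1,2\}$ and all large $n$,
\[
|\E[T_\infty]-c_*\E[\Theta_\infty]|\asymp n\asymp\LL_{5/4}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) The point $z=a_++(1+i)/4$ is at distance $1/4$ from the lattice edges, and $G_D(z)\asymp1$. Apply \eqref{sle1} with a small fixed radius.

(b) Away from the two ends, $G_D$ converges to the Green's function of the infinite strip. By dominated convergence and scaling, $c_*\E[\Theta_\infty]/n\to Iw^{1/4}$ for a constant $I$. If $w=1$, then $T_\infty=n$.

If $w=2$, the path is determined by the set of vertical edges that it uses. Their number $m$ is even, and $T_\infty=n+m$. By the loop measure formula for LERW \cite[Chapter 9]{LL}, the probability of a path is proportional to the determinant of $4\,\mathrm{Id}$ minus the adjacency matrix of $A\setminus\eta$. This set consists of $m+1$ segments, some of which may be empty. The determinant for a segment of $k$ vertices is the coefficient of $x^{k+1}$ in $\phi(x)=x/(1-4x+x^2)$.

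The total weight, with an extra factor $y^m$, is therefore the coefficient of $x^{n+1}$ in $\phi/(1-y^2\phi^2)$. For $y$ near $1$, the pole $x(y)$ nearest to the origin is simple and solves $x+1/x=4+y$. Hence $\E[m]/n\to-x'(1)/x(1)=1/\sqrt{21}$. Since $1+1/\sqrt{21}\ne2^{1/4}$, the limits of $\E[T_\infty]/n$ and $c_*\E[\Theta_\infty]/n$ cannot agree for both widths.
\end{proof}

\section{Proof of Lemma~\ref{lem:dom}}\label{sect:proof}
Scale $F$ so that $\lambda=1$, and write $G=G_A$ and $y(x)=\Im F(x)$. Since $\lambda_a\lesssim1\lesssim\lambda_b$, Section~\ref{sect:distortion} provides a vertex $v_0$ at bounded hyperbolic distance from $F^{-1}(i)$. It also shows that $y(b_+)\gtrsim1$.

\medskip\noindent\emph{Step 1: Harnack chains.}
Let $g$ be $G(\cdot,b_+)$ or $G(a_+,\cdot)$. It is positive and superharmonic, so its values at neighboring vertices differ by a factor of at most $4$. It is harmonic away from a vertex next to the boundary. Chaining Harnack's inequality along a hyperbolic geodesic gives
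\begin{equation}\label{harnack}
g(x)\lesssim e^{C\hyp(x,x')}g(x'),\qquad x,x'\in A.
\end{equation}

\noindent\emph{Step 2: Conductance.}
For $x_0\in\R$, $s>0$ and $K\ge2$, let
\[
E=\{v\in A:|F(v)-x_0|\le s\},\qquad E'=\{v\in A:|F(v)-x_0|\ge Ks\}.
\]
Consider the walks in $A$ from $E$ to $E'$ which otherwise avoid both sets. Their total weight is at most the effective conductance between $E$ and $E'$ in the graph $A$.

Test the Dirichlet principle with $\log(|F-x_0|/s)/\log K$, truncated to $[0,1]$. By distortion, the squared increment of this function along an edge at $v$ is at most a constant times
\[
(\log K)^{-2}\int_{\ball(v,1/4)}\frac{|F'|^2}{|F-x_0|^2}.
\]
The increment vanishes unless $cs\le|F(v)-x_0|\le CKs$. Changing variables, we see that the conductance is $O(1/\log K)$. A last-exit decomposition now gives, for $x\in E$,
\begin{equation}\label{cond}
\Prob^x\{\text{hit }E'\}\lesssim\frac1{\log K}\max\{G(x,v):v\in E\text{ has a neighbor in }A\setminus E\}.
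\end{equation}

\noindent\emph{Step 3: Killing near the boundary.}
Take $x_0=\Re F(x)$ and $s=Cy(x)$, so that $E$ contains all vertices of $\ball(x,d(x)/2)$. By \eqref{green}, the maximum in \eqref{cond} is bounded. So there is $K_0$ such that for every $x$, the image under $F$ of the killed walk from $x$ moves distance $K_0y(x)$ with probability at most $1/2$.

A vertex $v$ with $|F(v)-x_0|\le s$ has $y(v)\le s$, and a single step changes $|F-x_0|$ by a bounded factor. We can therefore iterate, and we obtain
\begin{equation}\label{kill}
\Prob^x\{\text{hit }\{|F-F(x)|\ge Ky(x)\}\}\lesssim K^{-c}.
\end{equation}

\noindent\emph{Step 4: A Carleson estimate.}
Let $g=G(\cdot,b_+)/G(v_0,b_+)$. We use the classical doubling argument to show that $g\lesssim1$ on $\{|F|\le2\Lambda\}$.

By \eqref{harnack}, $g(x)\lesssim y(x)^{-C}$ on $\{|F|\le3\Lambda\}$. So if $g(x)$ is large at a vertex $x$ of this set, then $y(x)$ is small, and $g$ is harmonic on $\{|F-F(x)|<K_0y(x)\}$. By Step 3 and optional stopping, there is then a vertex $x'$ with
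\[
g(x')\ge2g(x),\qquad|F(x')-F(x)|\lesssim y(x)\lesssim g(x)^{-1/C}.
\]
Start from a vertex of $\{|F|\le2\Lambda\}$ at which $g$ is large enough, and repeat this step. The displacements have a small sum, so the sequence stays in $\{|F|\le3\Lambda\}$, while $g$ tends to infinity along it. This is impossible, since $A$ is finite.

Now let $|F(x)|\le\Lambda$ with $y(x)$ small. Stop the walk from $x$ when its image has moved a small fixed distance, which happens before it can reach $b_+$. By \eqref{kill} and the bound just proved,
\begin{equation}\label{carleson}
G(x,b_+)\lesssim y(x)^c\,G(v_0,b_+),\qquad|F(x)|\le\Lambda .
\end{equation}
If $y(x)$ is not small, this follows from $g\lesssim1$. The same argument with $-1/F$ in place of $F$ shows that $G(a_+,x)\lesssim G(a_+,v_0)$ whenever $|F(x)|\gtrsim1$.

\medskip\noindent\emph{Step 5: Conclusion.}
We claim that
\begin{equation}\label{factor}
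\Prob^{a_+}\{\tau<\infty\}\lesssim G(a_+,v_0),\qquad G(a_+,v_0)\,G(v_0,b_+)\lesssim G(a_+,b_+).
\end{equation}
If $\lambda_a\ge1/(2\Lambda)$, then $\hyp(a_+,v_0)\lesssim1$, and \eqref{harnack} gives $G(a_+,v_0)\gtrsim1$. Otherwise, apply \eqref{cond} with $x_0=0$, $s=1/(2\Lambda)$ and $K=2$, and use the last sentence of Step 4. This proves the first inequality.

For the second, let $p$ be the probability that the killed walk from $a_+$ hits $\ball(v_0,d(v_0)/4)$. Then $G(a_+,v_0)\lesssim p$ by \eqref{green}, and $G(a_+,b_+)\gtrsim p\,G(v_0,b_+)$ by \eqref{harnack}.

Finally, split the excursion at time $\tau$ and at the subsequent time $\sigma$. By \eqref{carleson}, the probability in the lemma is at most a constant times
\[
\frac{\Prob^{a_+}\{\tau<\infty\}\cdot\max_x\Prob^x\{\sigma<\infty\}\cdot\ee^c\,G(v_0,b_+)}{G(a_+,b_+)}.
\]
The lemma now follows from \eqref{factor}.\qed

\begin{thebibliography}{99}
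\bibitem{AKM} T. Alberts, M. Kozdron, R. Masson, Some partial results on the convergence of loop-erased random walk to SLE(2) in the natural parametrization, \emph{J. Stat. Phys.} 153 (2013).
\bibitem{BJK} C. Bene\v{s}, F. Johansson Viklund, M. Kozdron, On the rate of convergence of loop-erased random walk to SLE$_2$, \emph{Comm. Math. Phys.} 318 (2013).
\bibitem{BLV} C. Bene\v{s}, G. Lawler, F. Viklund, Scaling limit of the loop-erased random walk Green's function, \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{BR} I. Binder, L. Richards, Power rate of convergence of discrete curves: framework and applications, arXiv:2407.10243.
\bibitem{Ch} D. Chelkak, Robust discrete complex analysis: a toolbox, \emph{Ann. Probab.} 44 (2016).
\bibitem{GPS} C. Garban, G. Pete, O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013).
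\bibitem{JV} F. Johansson Viklund, Convergence rates for loop-erased random walk and other Loewner curves, \emph{Ann. Probab.} 43 (2015).
\bibitem{JVL} F. Johansson Viklund, G. Lawler, Optimal H\"older exponent for the SLE path, \emph{Duke Math. J.} 159 (2011).
\bibitem{JVRW} F. Johansson Viklund, S. Rohde, C. Wong, On the continuity of SLE$_\kappa$ in $\kappa$, \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem{KS} A. Kemppainen, S. Smirnov, Random curves, scaling limits and Loewner evolutions, \emph{Ann. Probab.} 45 (2017).
\bibitem{Lbook} G. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.
\bibitem{LL} G. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge Univ. Press, 2010.
\bibitem{LR} G. Lawler, M. Rezaei, Minkowski content and natural parameterization for the Schramm--Loewner evolution, \emph{Ann. Probab.} 43 (2015).
\bibitem{LSW} G. Lawler, O. Schramm, W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).
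\bibitem{LV1} G. Lawler, F. Viklund, The Loewner difference equation and convergence of loop-erased random walk, arXiv preprint, November 2016.
\bibitem{LV2} G. Lawler, F. Viklund, Convergence of loop-erased random walk in the natural parameterization, \emph{Duke Math. J.} 170 (2021); arXiv:1603.05203.
\bibitem{LV3} G. Lawler, F. Viklund, Convergence of radial loop-erased random walk in the natural parametrization, arXiv:1703.03729.
\bibitem{LS} X. Li, D. Shiraishi, Convergence of three-dimensional loop-erased random walk in the natural parametrization, arXiv:1811.11685.
\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\end{thebibliography}

\end{document}
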